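\documentclass[aps,pra,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dk}{d\tilde k}
\newcommand{\dq}{\frac{d^4q}{(2\pi)^4}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}
\newcommand{\bc}{{\bf c}}
\newcommand{\pol}{\boldsymbol{\epsilon}}

\begin{document}
\title{Sharp Limits on Dark-Field Searches with High Intensity Laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tajima and Homma proposed to search for light scalar and pseudoscalar fields by four-wave mixing of laser pulses in vacuum, with a luminosity cubic in the photon number. The yield has since been calculated for particular beams. We determine its optimum over all free pulses, whatever their spectrum, geometry and polarization, at lowest order in the two-photon coupling $G$. The key fact is that two independently prepared photons of equal helicity have total spin zero with probability at most $1/3$. It follows that the number $N_\phi(m)$ of quanta of mass $m$ produced by coherent light with $N$ photons and invariant mass $\cM$ obeys $\int N_\phi\,dm^2/m^4\le G^2N^2/192$ and $\int N_\phi\,d\ln m\le G^2\cM^2/128$. A similar sum rule holds for the resonant four-wave mixing amplitude. For a massless field we bound the complete mixing signal, crossed channels included, by $\int dN_s/\omega\le(G^2/64\pi)^2W^3$, where $W$ is the incident energy. All of these limits are attained by single-cycle pulses of the flying doughnut type. In contrast, an ideal round Gaussian pulse does not excite the resonance at all.
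\end{abstract}
\maketitle

\section{Introduction}
The reach of a collider is set by its energy and its luminosity. For charged beams the luminosity is found by counting pairs of particles. Tajima and Homma~\cite{TH}, building on Refs.~\cite{FH,HHT}, carried this counting over to laser light. A creation pulse with $N_c$ photons forms a light spin-zero resonance, and an inducing pulse with $N_i$ photons stimulates its decay. They assigned to this four-wave mixing the dimensionless intensity
\beq\label{eqTH}
N_c^2N_i ,
\eeq
and argued that it may bring couplings of gravitational strength within reach. The proposal has grown into an experimental program~\cite{SAP,ELI}.

Equation~(\ref{eqTH}) is a scaling law, and its coefficient depends on the pulses. All pairs in a coherent pulse that have the same total momentum feed the same state of the resonance, so their amplitudes interfere. How large can the coefficient be if we may shape the light in any way, and which light is best?

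We answer these questions exactly. Section II expresses the production rate through a projector on photon pairs and reviews earlier work. Section III bounds this projector, which gives the production limits (\ref{eqSumN}) and (\ref{eqSumM}). Section IV shows that they are attained, and examines the Gaussian beam. Section V derives the sharp forms (\ref{eqRes}) and (\ref{eqCubic}) of the cubic law and compares them with the gravitational target.

\section{Luminosity of a Coherent Photon Collider}
\subsection{Coupling of a dark field to a light pulse}
We use Heaviside-Lorentz units with $\hbar=c=1$ and the signature $(+,-,-,-)$. A field $\phi$ of mass $m$ couples to light through
\beq
L=-G\phi J,\qquad
J=\tfrac14F_{\mu\nu}F^{\mu\nu}\quad\mbox{or}\quad\tfrac14F_{\mu\nu}\tilde F^{\mu\nu},
\eeq
where $G$ is the $g/M$ of Ref.~\cite{TH}. We work at lowest order in $G$. In particular we neglect the width $G^2m^3/64\pi$; the lifetime exceeds $10^{25}$~s for $m\le1$~eV and $G\le10^{-10}$~GeV$^{-1}$.

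The incident light, which may consist of any number of beams, is a coherent state with the free field
\beq\label{eqF}
F^{\mu\nu}=\sum_{\lambda=\pm}\int\dk\,
\bigl[-if_\lambda^{\mu\nu}(k)\,\alpha_\lambda(k)\,e^{-ik\cdot x}+{\rm c.c.}\bigr],
\qquad \dk=\frac{d^3k}{(2\pi)^32\omega}.
\eeq
Here $\lambda$ is the helicity, $f^{\mu\nu}_\lambda=k^\mu\epsilon_\lambda^\nu-k^\nu\epsilon_\lambda^\mu$ and $\epsilon_-=\bar\epsilon_+$. Norms and scalar products refer to $\dk$. The photon number and four-momentum of each helicity, assumed finite, are
\beq
N_\lambda=\|\alpha_\lambda\|^2,\qquad P_\lambda^\mu=\int\dk\,k^\mu|\alpha_\lambda|^2 .
\eeq
We write $N=N_++N_-$ and $P=P_++P_-$. The energy is $W=P^0$, and the invariant mass of the light is $\cM=\sqrt{P^2}\le W$.

The tensors $f_+$ and $f_-$ have opposite duality, so their contraction vanishes. For equal helicities,
\beq\label{eqXi}
f_{\lambda\,\mu\nu}(k)f_\lambda^{\mu\nu}(k')=2(k\cdot k')\,\xi_\lambda(k,k'),
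\eeq
where $\xi_+\equiv\xi$ is a symmetric phase factor and $\xi_-=\bar\xi$. To see this, take momenta in a plane with normal ${\bf n}$ and choose
\beq\label{eqPlanar}
\pol_+=({\bf n}\times\hat{\bf k}+i{\bf n})/\sqrt2 .
\eeq
At relative angle $\theta$ the contraction is $\omega\omega'[(1-\cos\theta)^2+\sin^2\theta]=2k\cdot k'$. Thus every $\xi$ equals one in this {\em planar convention}. The products $f_\lambda\alpha_\lambda$ are covariant and independent of polarization phases. We may therefore choose the frame and the phases anew for each momentum configuration in the integrals below.

\subsection{Counting the pairs that can form a resonance}
For a pair put $q=k_1+k_2$ and $s=q^2$. Let $\la\cdots\ra_q$ be the average over directions in the rest frame of $q$. The two-body phase space is
\beq\label{eqPS}
\int\dk_1\dk_2\,(\cdots)=\frac1{8\pi}\int_+\dq\,\la\cdots\ra_q ,
\eeq
where $\int_+$ runs over the future cone. On pairs of helicity $\lambda$, the orthogonal projector onto total spin zero is
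\beq
\Pi_\lambda\Psi=\bar\xi_\lambda\,\la\xi_\lambda\Psi\ra_q .
\eeq
Set $\eta_\pm=1$ for a scalar and $\eta_\pm=\pm i$ for a pseudoscalar. The projector onto pairs with the spin and parity of $\phi$ is
\beq\label{eqPi}
(\Pi\Psi)_{\lambda\lambda'}=\tfrac12\,\delta_{\lambda\lambda'}\,\bar\eta_\lambda\bar\xi_\lambda
\sum_\kappa\eta_\kappa\la\xi_\kappa\Psi_{\kappa\kappa}\ra_q .
\eeq
These projectors commute with $q$, and the triangle inequality gives
\beq\label{eqTri}
\|\Pi\Psi\|\le\bigl(\|\Pi_+\Psi_{++}\|+\|\Pi_-\Psi_{--}\|\bigr)/\sqrt2 .
\eeq

By Eqs.~(\ref{eqF}), (\ref{eqXi}) and (\ref{eqPS}), the transform $\hat J(q)=\int d^4x\,e^{iq\cdot x}J$ in the future cone is
\beq
\hat J(q)=-\frac{s}{32\pi}\sum_\lambda\eta_\lambda
\la\xi_\lambda\,\alpha_\lambda\otimes\alpha_\lambda\ra_q .
\eeq
This classical source emits on average
\beq\label{eqNphi}
N_\phi(m)=G^2\!\int_+\dq\,2\pi\delta(s-m^2)|\hat J|^2
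=\frac{G^2m^4}{32}\la\alpha\otimes\alpha|\,\delta(s-m^2)\,\Pi\,|\alpha\otimes\alpha\ra
\eeq
quanta. Since the mass is unknown, we rate a pulse by integrals of $N_\phi$ over the mass:
\beq\label{eqSums}
\int_0^\infty\!N_\phi\frac{dm^2}{m^4}=\frac{G^2}{16}\,\cI,\qquad
\int_0^\infty\!N_\phi\frac{dm}{m}=\frac{G^2}{64}\,\|\sqrt s\,\Pi(\alpha\otimes\alpha)\|^2 .
\eeq
Here $\cI=\frac12\|\Pi(\alpha\otimes\alpha)\|^2$ is the mean number of pairs with the quantum numbers of $\phi$, out of $N^2/2$ pairs in all. It is the dimensionless luminosity for creating the resonance.

\subsection{Earlier approaches and what they leave open}
The searches in the quasi-parallel system average a squared plane-wave amplitude over the momenta in the focused beams~\cite{SAP}. Field-based calculations of axion-mediated signals have been made for several prescribed geometries~\cite{DG,Beyer,ES}, and squeezing of the signal mode has been studied~\cite{AKSS}. Yu {\it et al.}~\cite{Yu} noted that superposed toroidal pulses have ${\bf E}\cdot{\bf B}\neq0$ and drive an axion field. These works do not optimize over all fields. Such an optimum is known for the field strength at a point~\cite{Bassett,Gonoskov}, while vacuum signals have been optimized numerically within families of beams~\cite{VKSZ}.

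In mathematics, bounds on quadratic invariants of free waves are called null-form estimates~\cite{KM}. Sharp constants for scalar waves were found by Foschi~\cite{Foschi}, Bez and Rogers~\cite{BR}, and Bez, Jeavons and Ozawa~\cite{BJO}. Their extremal spectra are exponential, as ours will be. The basic step in that theory is the Cauchy-Schwarz inequality at fixed $q$, which here says only that $\Pi_\lambda\le1$. For photons this step is not sharp. It loses a factor of three in Eq.~(\ref{eqThird}) below and a factor of two in Eq.~(\ref{eqQ}). To our knowledge neither sharp constant has been found before.

\section{How Many Photon Pairs Can Have Spin Zero}
\subsection{Adding a third photon}
We first consider helicity $+$ only; complex conjugation gives the other case. Maximizing over product states is a nonlinear problem. We make it linear by adding a third photon. For a two-photon wave function $B$ and a one-photon wave function $\psi$, define
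\beq
B_\psi(k_1)=\int\dk\,B(k_1,k)\,\bar\psi(k).
\eeq
If $X$ exchanges photons 2 and 3, then
\beq\label{eqSwap}
\|B_\psi\|^2=\la B\otimes\psi|X|B\otimes\psi\ra .
\eeq

We now show that every three-photon wave function $\Phi$ in which photons 1 and 2 have spin zero satisfies
\beq\label{eqKey}
|\la\Phi|X|\Phi\ra|\le\frac{1}{p+3}\,\la\Phi|\,r^{-p}\,|\Phi\ra,
\qquad r=\frac{s}{2k_3\cdot q},\qquad p=0,1 .
\eeq

Such a function has the form $\Phi=\bar\xi(k_1,k_2)\,\varphi(K,k_3)$ with $K=q+k_3$. Both $X$ and $r$ commute with $K$, so we fix $K$ and use its rest frame. Let $y=2\omega_3/\sqrt{K^2}$ and $y'=2\omega_2/\sqrt{K^2}$. Up to a constant the three-body phase space is $dy\,dy'\,dR$, where $y,y'<1$, $y+y'>1$, and $dR$ is the Haar measure on orientations of the momentum triangle~\cite{JW}.

From $s=K^2(1-y)$ we get $r=(1-y)/y$. We also put $r'=(1-y')/y'$. The angle $\theta$ between photons 2 and 3 obeys $yy'\sin^2(\theta/2)=y+y'-1$, that is,
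\beq\label{eqAngle}
\cos^2(\theta/2)=rr' .
\eeq

Expand $\varphi$ in helicity partial waves~\cite{JW},
\beq
\varphi=\sum_{j\ge1}\sum_{\mu=-j}^j\sqrt{2j+1}\;\varphi_{j\mu}(y)\,\overline{D^j_{\mu1}(R_3)} ,
\eeq
where $R_3$ carries a standard direction and polarization into those of photon 3. The three momenta are coplanar. In the convention (\ref{eqPlanar}) the factors $\xi$ equal one, and $R_2$ differs from $R_3$ by a rotation through $\theta$ about the normal. By orthogonality of the $D$ functions, the integral over $R$ is diagonal in $(j,\mu)$ and leaves the kernel
\beq
d^j_{11}(\theta)=d_j(v)\equiv v\,P^{(0,2)}_{j-1}(2v-1),\qquad v=\cos^2(\theta/2),
\eeq
with $P^{(0,2)}_{j-1}$ a Jacobi polynomial.

Put $g(r)=y^2\varphi_{j\mu}(y)$. We have $y=1/(1+r)$ and $|dy|=y^2dr$, and at fixed $y$ the range of $y'$ has length $y$. One partial wave therefore contributes to the two expectation values in Eq.~(\ref{eqKey}), with a common factor,
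\beq
T_j=\iint_{rr'<1}\bar g(r)\,d_j(rr')\,g(r')\,dr\,dr',\qquad
U=\int_0^\infty r^{-p}(1+r)|g|^2dr .
\eeq
It remains to prove $|T_j|\le U/(p+3)$.

For $j=1$ the kernel is $rr'$, which is positive. The function $g_p(r)=r^{p+1}/(1+r)^{p+4}$ satisfies
\beq\label{eqEigen}
\int_0^{1/r}rr'g_p(r')\,dr'=\frac{r}{(p+3)(1+r)^{p+3}}
=\frac{r^{-p}(1+r)}{p+3}\,g_p(r).
\eeq
Following Schur's test, we insert
\beq
2|g(r)g(r')|\le|g(r)|^2\frac{g_p(r')}{g_p(r)}+|g(r')|^2\frac{g_p(r)}{g_p(r')}
\eeq
into $T_1$. Equation~(\ref{eqEigen}) then gives $|T_1|\le U/(p+3)$.

For $j\ge2$ we use the fact that the kernel depends only on $rr'$. Acting on $r^{1-\sigma}g$, it is a convolution in $\ln r$ combined with a reflection. Plancherel's theorem gives, for $\sigma\ge0$,
\beq\label{eqMellin}
|T_j|\le\sup_{{\rm Re}\,z=\sigma}|\hat d_j(z)|\int_0^\infty r^{1-2\sigma}|g|^2dr,
\qquad \hat d_j(z)=\int_0^1d_j(v)\,v^{z-1}dv .
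\eeq
Rodrigues' formula reads $l!\,v^2P_l^{(0,2)}(2v-1)=(d/dv)^l[v^{l+2}(v-1)^l]$. Integrating by parts $l=j-1$ times, we find
\beq
\hat d_j(z)=\frac{(z-2)(z-3)\cdots(z-j)}{(z+1)(z+2)\cdots(z+j)} .
\eeq
For $\sigma\ge0$ we have $|z-l|\le|z+l|$ for every $l>0$, so $|\hat d_j|\le1/(\sigma+1)$. For $\sigma\ge1/2$ we also have $|z-2|\le|z+1|$, so $|\hat d_j|\le1/(\sigma+2)$. We use the first bound at $\sigma=p/2$ and the second at $\sigma=(p+1)/2$:
\beq
\frac{p+2}{2}\,|T_j|\le\int_0^\infty r^{1-p}|g|^2dr,\qquad
\frac{p+5}{2}\,|T_j|\le\int_0^\infty r^{-p}|g|^2dr .
\eeq
Their sum is $(p+7/2)|T_j|\le U$. Summing over partial waves and integrating over $K$ completes the proof of Eq.~(\ref{eqKey}).

\subsection{The limit at given photon number}
Take $B=\Pi_+(\psi'\otimes\psi)$. Equations~(\ref{eqSwap}) and (\ref{eqKey}) with $p=0$ give
\beq
\|B\|^2=\la\psi'|B_\psi\ra\le\|\psi'\|\,\|B\|\,\|\psi\|/\sqrt3 .
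\eeq
Hence, for any two wave packets of the same helicity,
\beq\label{eqThird}
\|\Pi_\lambda(\psi'\otimes\psi)\|^2\le\tfrac13\,\|\psi'\|^2\|\psi\|^2 .
\eeq
For arbitrary polarizations, Eq.~(\ref{eqTri}) and the Cauchy-Schwarz inequality over $\lambda$ give
\beq\label{eqSixth}
\|\Pi(\alpha'\otimes\alpha)\|^2\le\tfrac16\,\|\alpha'\|^2\|\alpha\|^2 .
\eeq
We arrive at the first limit, valid for either parity:
\beq\label{eqSumN}
\cI\le\frac{N^2}{12},\qquad
\int_0^\infty N_\phi(m)\,\frac{dm^2}{m^4}\le\frac{G^2N^2}{192}.
\eeq

\subsection{The limit at given energy and momentum}
Let $P_\psi$ be the four-momentum of a wave packet $\psi$ of one helicity. We next prove
\beq\label{eqQ}
Q(\psi)\equiv\|\sqrt s\,\Pi_\lambda(\psi\otimes\psi)\|^2\le P_\psi^2 .
\eeq
Take $B=s\,\Pi_\lambda(\psi\otimes\psi)$. Equations~(\ref{eqSwap}) and (\ref{eqKey}) with $p=1$ give
\beq\label{eqStep}
\|B_\psi\|^2\le\frac12\Bigl\la B\Bigl|\frac{P_\psi\cdot q}{s}\Bigr|B\Bigr\ra
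=\frac12\la\psi\otimes\psi|\,P_\psi\cdot q\,|B\ra
=\la(P_\psi\cdot k)\,\psi|B_\psi\ra .
\eeq
We used that $q$ commutes with $\Pi_\lambda$ and that $B$ is symmetric.

We apply this inequality along a maximizing sequence, so we need not assume that a maximizer exists. Fix $\delta>0$ and restrict $\psi$ to frequencies $\omega\le\Lambda$. Define
\beq
D(\psi)=P_\psi^2+\delta\|\psi\|^4,\qquad \rho=\sup Q/D<\infty .
\eeq
On this subspace $\rho D-Q$ is a nonnegative quartic polynomial. Its second derivative is bounded by some $C$ for $\|\psi\|\le2$. Suppose it has the value $\varepsilon\le1$ at a unit vector. Taylor's formula for a step of length $\sqrt\varepsilon$ against the gradient shows that the gradient there has norm at most $(1+C/2)\sqrt\varepsilon$.

The gradient thus tends to zero along a normalized maximizing sequence. Written out, this says
\beq\label{eqEL}
{\bf 1}_{\omega\le\Lambda}\,B_\psi=\rho\,h\psi+o(1),\qquad h(k)=P_\psi\cdot k+\delta ,
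\eeq
with the error measured in norm. The function $h$ lies between $\delta$ and $2\Lambda^2+\delta$. Since $\la\psi|B_\psi\ra=Q\ge0$, Eq.~(\ref{eqStep}) implies $\|B_\psi\|^2\le\la h\psi|B_\psi\ra$. Inserting Eq.~(\ref{eqEL}) on both sides, we obtain
\beq
\rho^2\|h\psi\|^2\le\rho\,\|h\psi\|^2+o(1).
\eeq
As $\|h\psi\|\ge\delta$, it follows that $\rho\le1$. We let $\delta\to0$ and then remove the cutoff. The last step is allowed because $s\le4\omega_1\omega_2$ makes $Q$ continuous in the energy norm $\|\sqrt\omega\,\psi\|$. This proves Eq.~(\ref{eqQ}).

Future-directed momenta obey $\sqrt{P_+^2}+\sqrt{P_-^2}\le\cM$. Equations~(\ref{eqTri}), (\ref{eqSums}) and (\ref{eqQ}) now give the second limit,
\beq\label{eqSumM}
\int_0^\infty N_\phi(m)\,\frac{dm}{m}\le\frac{G^2\cM^2}{128}.
\eeq
The wavelength, the duration and the peak intensity do not appear.

\subsection{Entangled light}
Entanglement does little to evade Eq.~(\ref{eqSumN}). In a general state of $n$ photons, the first relation of Eq.~(\ref{eqSums}) holds with $\cI=\la\sum_{i<j}\Pi_{ij}\ra$, where $\Pi_{ij}$ acts on photons $i$ and $j$.

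Let $\Phi$ lie in the range of $\Pi_{12}$. Only its components with three equal helicities contribute to $\la\Phi|X|\Phi\ra$, and by Eq.~(\ref{eqPi}) they carry half of $\|\Phi\|^2$. Equation~(\ref{eqKey}) then gives $\|\Pi_{12}\Pi_{13}\|=\|\Pi_{12}X\Pi_{12}\|\le1/6$. The operator $\sum_{j>1}\Pi_{1j}$ has the same norm as the Gram matrix with blocks $\Pi_{1i}\Pi_{1j}$. That norm is at most $1+(n-2)/6$. Summing over the choice of the first photon and dividing by two, we find
\beq
\cI\le n(n+4)/12 .
\eeq
This exceeds $n^2/12$ only by the factor $1+4/n$.

\section{The Brightest and the Darkest Pulses}
\subsection{Flying doughnuts}
For a length $a>0$ and a complex vector $\bc$, consider the wave packet of helicity $+$
\beq\label{eqPsi}
\psi_\bc(k)=\sqrt{32}\,\pi a^2\,\omega\,(\bc\cdot\bar\pol_+)\,e^{-a\omega}.
\eeq
The angular average of $\bar\epsilon_i\epsilon_j$ is $\delta_{ij}/3$. Hence $\|\psi_\bc\|=|\bc|$, and the energy is $2|\bc|^2/a$. The spatial momentum vanishes for real $\bc$.

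The factor $\omega\,\bc\cdot\bar\pol_+$ is the contraction of $\bar f_+$ with a constant tensor of definite duality. A Lorentz transformation therefore acts on $\bc$ as a complex rotation, which preserves the bilinear product $\bc\cdot\bc'$. The exponentials of a pair combine into $e^{-aq^0}$, with $q^0$ taken in the original frame. In the rest frame of $q$ we have $\omega_1=\omega_2=\sqrt s/2$, and Eq.~(\ref{eqPlanar}) gives $\pol_+(-{\bf k})=-\bar\pol_+({\bf k})$. Thus
\beq\label{eqPair}
\la\xi\,\psi_\bc\otimes\psi_{\bc'}\ra_q=-\frac{8\pi^2a^4}{3}\,(\bc\cdot\bc')\,s\,e^{-aq^0}.
\eeq
Using Eq.~(\ref{eqPS}) and $\int_+d^4q\,s^le^{-2aq^0}=\frac\pi2\,l!\,(l+1)!\,a^{-2l-4}$, we obtain
\beq\label{eqValues}
\|\Pi_+(\psi_\bc\otimes\psi_{\bc'})\|^2=\frac{|\bc\cdot\bc'|^2}{3},\qquad
Q(\psi_\bc)=\frac{4\,|\bc\cdot\bc|^2}{a^2}.
\eeq
For real $\bc=\bc'$, Eqs.~(\ref{eqThird}) and (\ref{eqQ}) are both equalities. Within these three modes, $1/3$ is the singlet fraction familiar from spin-one condensates~\cite{LPB}. The content of Section III is that no other mode does better.

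The pulse $\alpha_+=\sqrt N\psi_{\hat{\bf z}}$, $\alpha_-=0$ therefore attains Eqs.~(\ref{eqSumN}) and (\ref{eqSumM}) at once, for both parities. More generally, $\alpha_\lambda=b_\lambda\,\omega\,(\hat{\bf z}\cdot\bar\pol_\lambda)e^{-a\omega}$ is optimal whenever $\eta_+b_+^2$ and $\eta_-b_-^2$ have the same phase. The choices $b_+=\pm b_-$, optimal for a scalar, are the single-cycle flying doughnuts of Hellwarth and Nouchi~\cite{HN}. Pulses of this kind have been generated at optical and terahertz frequencies~\cite{Zdagkas,Jana}. The choices $b_+=\pm ib_-$ are optimal for a pseudoscalar.

By Eqs.~(\ref{eqNphi}) and (\ref{eqPair}), the optimal yield is proportional to $m^9K_1(2am)$, with $K_1$ the modified Bessel function. Equality in Eq.~(\ref{eqSumM}) and $\int_0^\infty x^8K_1(x)dx=18432$ fix the constant:
\beq
N_\phi(m)=\frac{G^2\cM^2}{128}\;\frac{(2am)^9K_1(2am)}{18432}.
\eeq
The maximum lies near $m=4.2/a$. A boost along the axis leaves $N$, $\cM$ and $N_\phi$ unchanged, while it raises the frequencies and narrows the beam. The optimum can thus be placed at any small mass with a quasi-parallel optical pulse.

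\subsection{The round Gaussian beam in the quasi-parallel system}
The geometry of Ref.~\cite{TH} is a single focused Gaussian beam. An exact Maxwell solution of this type is
\beq\label{eqGauss}
\alpha_\lambda(k)=H_\lambda(\ell\cdot k)\;\ell_\mu e_\nu\bar f^{\mu\nu}_\lambda(k)\;e^{-z_R(\omega-k_z)},
\eeq
with $\ell=(1,0,0,-1)$, $e=(0,1,0,0)$ and arbitrary spectra $H_\pm$. At small angles the polarization of each helicity is uniform, and the last factor becomes $\exp(-z_Rk_\perp^2/2\omega)$. This is the round Gaussian pulse whose frequencies share one Rayleigh length $z_R$.

At fixed $q$ the product of the two exponentials is constant. Consider a rotation through an angle $\gamma$ that fixes both $q$ and $\ell$. It leaves $\ell\cdot k_1$ and $\ell\cdot k_2$ unchanged, and it multiplies each dual part of $\ell\wedge e$ by $e^{\pm i\gamma}$. The average $\la\xi_\lambda\,\alpha_\lambda\otimes\alpha_\lambda\ra_q$ is quadratic in one such part, so it equals $e^{\pm2i\gamma}$ times itself. It must vanish, and
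\beq
N_\phi(m)=0\qquad\mbox{for every }m .
\eeq
Each pair of equal helicity carries two units of angular momentum about the axis and cannot form a spin-zero state. In classical terms, each helicity component is one of the null fields associated with shear-free rays~\cite{Robinson}.

An average of squared plane-wave amplitudes does not contain this cancellation. Resonant production by a real creation beam comes entirely from its departures from Eq.~(\ref{eqGauss}). The statement does not apply to pairs drawn from two different beams, or to the crossed channels considered next.

\section{Four-Wave Mixing at the Limit}
\subsection{The resonant amplitude}
The dark field $\hat\phi=-G\hat J/(m^2-q^2-i0\,q^0)$ acts back on the light and generates the amplitude
\beq\label{eqEmit}
\delta\alpha_\lambda(k)=-iG\int d^4x\;\phi\;\frac{\delta J}{\delta\bar\alpha_\lambda(k)} .
\eeq
As in the vacuum emission picture~\cite{KS}, we define the signal by $dN_s=\sum_\lambda|\delta\alpha_\lambda|^2\dk$. In initially empty modes this is the mean photon count. It is of order $G^4$, whereas the production (\ref{eqNphi}) is of order $G^2$.

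The resonant part of the propagator is $i\pi\,{\rm sgn}(q^0)\,\delta(q^2-m^2)$. Its contribution to Eq.~(\ref{eqEmit}) is $-\frac12\,\delta N_\phi/\delta\bar\alpha$. Write $\alpha=\alpha_c+\alpha_i$, and select the term in which two creation photons are absorbed and one photon joins the inducing beam. Its amplitude in a normalized signal mode $\beta$ is
\beq
{\cal A}(m)=-\frac{G^2m^4}{32}\,\la\beta\otimes\alpha_i|\,\delta(s-m^2)\,\Pi\,|\alpha_c\otimes\alpha_c\ra .
\eeq
We apply the Cauchy-Schwarz inequality at fixed $s$ and again in the integral over $s$. Using Eq.~(\ref{eqSixth}) for each pair gives
\beq\label{eqRes}
\int_0^\infty|{\cal A}(m)|\,\frac{dm^2}{m^4}\le\frac{G^2}{192}\sqrt{N_c^2N_i}\,.
\eeq
This is the law (\ref{eqTH}) with its best coefficient.

For equality, let ${\bf e}_\pm=(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$ and take
\beq\label{eqModes}
\alpha_c=\sqrt{N_c}\,\psi_{\hat{\bf z}},\qquad
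\alpha_i=\sqrt{N_i}\,\psi_{{\bf e}_+},\qquad \beta=\psi_{{\bf e}_-}.
\eeq
Since ${\bf e}_+\cdot{\bf e}_-=1$, both pairs saturate Eq.~(\ref{eqSixth}), and Eq.~(\ref{eqPair}) shows that their projections are proportional. The three modes have angular momenta $0$, $+1$ and $-1$ about the axis. The optimal signal mode is therefore initially empty.

\subsection{Crossed channels for a massless field}
The dark energy candidate of Ref.~\cite{TH} has $m\sim10^{-9}$~eV, far below optical momenta. We idealize it by $m=0$, for which the complete signal can be bounded. By Eq.~(\ref{eqXi}), $\hat J$ contains a factor $q^2$, so the pole does not contribute. Equation~(\ref{eqEmit}) becomes
\beq\label{eqS}
\delta\alpha=i\,\frac{\delta S}{\delta\bar\alpha},\qquad
S=-\frac{G^2}{2}\int\dq\,\frac{|\hat J(q)|^2}{q^2}.
\eeq
We may assume smooth, rapidly decreasing amplitudes, because the bounds below extend by continuity in the energy norm.

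Write $J=\eta_+Z+\eta_-\bar Z$, where
\beq
Z=\tfrac14F^+_{\mu\nu}F^{+\mu\nu},\qquad
F^+=\int\dk\,f_+\bigl[-i\alpha_+e^{-ik\cdot x}+i\bar\alpha_-e^{ik\cdot x}\bigr].
\eeq
The terms $\alpha_+\alpha_+$, $\bar\alpha_-\bar\alpha_-$ and $\alpha_+\bar\alpha_-$ of $\hat Z$ lie in the future, past and spacelike regions, respectively. Evaluating the first two with Eq.~(\ref{eqPS}), we have
\beq\label{eqZ}
128\pi\int\dq\,\frac{|\hat Z|^2}{|q^2|}=Q(\alpha_+)+Q(\alpha_-)+V .
\eeq
The spacelike term $V\ge0$ is
\beq
V=32\pi\int d\Gamma\;2(k_1\cdot k_4)\,\xi_{14}\bar\xi_{23}\;
\bar\alpha_+(k_3)\bar\alpha_-(k_4)\,\alpha_+(k_1)\alpha_-(k_2),
\eeq
where $\xi_{ij}=\xi(k_i,k_j)$ and $d\Gamma=(2\pi)^4\delta^4(k_1+k_2-k_3-k_4)\prod_i\dk_i$.

In the center of mass frame the four momenta are coplanar. In the planar convention the kernel is $sv$, with $v=\cos^2(\theta/2)$ and $\theta$ the angle between photons 1 and 3. Thus $V$ is the expectation value, in the state $\alpha_+\otimes\alpha_-$, of an operator with the partial-wave eigenvalues
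\beq
4s\int_0^1v\,d^j_{22}(\theta)\,dv,\qquad j\ge2 .
\eeq
For $j=2$ we have $d^2_{22}=v^2$, and the eigenvalue is $s$. For $j\ge3$, the normalization $\int_0^1(d^j_{22})^2dv=1/(2j+1)$ bounds its modulus by $4s/\sqrt{3(2j+1)}<s$. Therefore
\beq
V\le\la\alpha_+\otimes\alpha_-|\,s\,|\alpha_+\otimes\alpha_-\ra=2P_+\cdot P_- .
\eeq
Together with Eq.~(\ref{eqQ}), this completes a square:
\beq\label{eqSquare}
Q(\alpha_+)+Q(\alpha_-)+V\le P_+^2+P_-^2+2P_+\cdot P_-=\cM^2 .
\eeq

Up to sign and complex conjugation, $4Z=({\bf E}+i{\bf B})^2$. Every free Maxwell field of finite energy therefore obeys the null-form estimate
\beq
\bigl\|\,|\Box|^{-1/2}({\bf E}+i{\bf B})^2\bigr\|^2_{L^2(d^4x)}\le\frac{W^2-|{\bf P}|^2}{8\pi},
\eeq
and the pulse $\psi_{\hat{\bf z}}$ gives equality.

The action (\ref{eqS}) also contains the interference of $Z$ with $\bar Z$. Collecting the three regions and symmetrizing in photons 3 and 4, we find
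\beq
\int\dq\frac{\hat Z(q)\hat Z(-q)}{q^2}
=\frac18\int d\Gamma\,\bigl(s\,\xi_{12}\xi_{34}+t\,\xi_{13}\xi_{24}+u\,\xi_{14}\xi_{23}\bigr)\,
\alpha_+(k_1)\alpha_+(k_2)\bar\alpha_-(k_3)\bar\alpha_-(k_4),
\eeq
with $t=(k_1-k_3)^2$ and $u=(k_1-k_4)^2$. In the planar convention the bracket is $s+t+u=0$. For either parity we are left with
\beq\label{eqSbound}
S=-\frac{G^2}{128\pi}\bigl[Q(\alpha_+)+Q(\alpha_-)-V\bigr],\qquad
|S|\le\frac{G^2\cM^2}{128\pi}\le\frac{G^2W^2}{128\pi}.
\eeq

\subsection{The sharp cubic law}
We now use a theorem of Banach~\cite{Banach}: on a real Hilbert space, a continuous homogeneous polynomial has the same norm as its symmetric multilinear form. The action $S$ is a quartic polynomial on the space of amplitudes with norm $\|\sqrt\omega\,\alpha\|=\sqrt W$. Its derivative in any direction $\beta$ therefore satisfies
\beq
\Bigl|2\,{\rm Re}\Bigl\la\beta\Big|\frac{\delta S}{\delta\bar\alpha}\Bigr\ra\Bigr|
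\le4\,\frac{G^2}{128\pi}\,W^{3/2}\,\|\sqrt\omega\,\beta\| .
\eeq
Maximizing over $\beta$ and using Eq.~(\ref{eqS}), we reach the limit on the complete signal:
\beq\label{eqCubic}
\int\frac{dN_s}{\omega}\le\Bigl(\frac{G^2}{64\pi}\Bigr)^2W^3 .
\eeq
It holds for any number of beams with any colors, directions and polarizations.

To see that it is sharp, take $\alpha=\sqrt N\psi_\bc$ with $|\bc|=1$. For real $\bc$ this pulse maximizes $-S/W^2$, and stationarity gives $\delta S/\delta\bar\alpha=-(G^2W/64\pi)\,\omega\alpha$. For complex $\bc$ the derivative is proportional to $B_\alpha$, with $B=s\,\Pi_+(\alpha\otimes\alpha)$. By Eq.~(\ref{eqPair}), $B$ depends on $\bc$ only through the factor $\bc\cdot\bc$, and the remaining contraction is antilinear in $\bc$. Hence
\beq
\delta\alpha=-i\,\frac{G^2W}{64\pi}\,(\bc\cdot\bc)\,\omega\sqrt N\,\psi_{\bar\bc}.
\eeq
Real $\bc$ gives equality in Eq.~(\ref{eqCubic}). The generated field is then a small time shift of the pulse itself.

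If an empty signal mode is required, we use the beams (\ref{eqModes}) with $N_c=2N_i$. This means $\bc=\sqrt{2/3}\,\hat{\bf z}+\sqrt{1/3}\,{\bf e}_+$. The emission with angular momentum $-1$ alone then reaches $4/27$ of the limit.

In the rest frame of $P$, Eq.~(\ref{eqCubic}) takes the invariant form $\int dN_s/(P\cdot k)\le(G^2/64\pi)^2\cM^2$. Suppose that the incident and the detected photons lie within a cone of half-angle $\vartheta\le\pi/2$. Then $\cM\le W\sin\vartheta$ and $P\cdot k\le2W\omega\sin^2\vartheta$. The count at frequencies below $\omega_s$ in the quasi-parallel system thus obeys
\beq\label{eqCone}
N_s\le2\Bigl(\frac{G^2}{64\pi}\Bigr)^2\omega_sW^3\sin^4\vartheta .
\eeq
We do not claim that this last constant is optimal.

\subsection{Cubic luminosity vs.\ gravitational coupling}
Reference~\cite{TH} envisions 20~kJ pulses and $10^{12}$ shots. Let both the creation and the inducing pulse have this energy, so that $W=2.5\times10^{23}$~eV. Let every signal photon below 5~eV be counted, with no background. For a massless field, Eq.~(\ref{eqCubic}) limits the count of the whole run to
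\beq
N_s^{\rm run}\lesssim\Bigl(\frac{G}{2.7\times10^{-11}\ {\rm GeV}^{-1}}\Bigr)^4 .
\eeq
At gravitational strength, $G^{-1}=2.4\times10^{18}$~GeV, this is about $6\times10^{-32}$ photons. One expected photon needs a coupling nearly eight orders of magnitude larger, however the pulses are shaped. For a massive field of gravitational strength, Eq.~(\ref{eqSumM}) limits the production in the same run to $\int N_\phi\,d\ln m<10^2$, before any reconversion into light.

\section{Conclusion}
We have replaced the counting rule for the luminosity of a laser-based photon collider by sharp inequalities. At most one sixth of the pairs in a coherent pulse can form a spin-zero resonance of given parity. The production integrated over $\ln m$ is limited by the invariant mass of the light alone. The cubic law of four-wave mixing takes the forms (\ref{eqRes}) and (\ref{eqCubic}). These limits all rest on the three-photon inequality (\ref{eqKey}), and one family of single-cycle pulses attains them. The spatial mode matters greatly: the resonant yield ranges from zero for an ideal round Gaussian pulse to the maximum for a flying doughnut.

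The results concern free pulses at lowest order in $G$. They do not cover static fields or cavities, and we have not included the QED background. For $m\neq0$ our limits are sum rules for the resonant part, so a larger yield in a narrow mass window is not excluded. We have not shown that the optimal pulses are unique. A sharp limit on the complete signal at nonzero mass, and its counterpart for the Euler-Heisenberg interaction, are natural next steps.

\begin{thebibliography}{99}
\bibitem{TH} T. Tajima and K. Homma, {\it Fundamental Physics Explored with High Intensity Laser}, Int. J. Mod. Phys. A {\bf 27}, 1230027 (2012).
\bibitem{FH} Y. Fujii and K. Homma, Prog. Theor. Phys. {\bf 126}, 531 (2011).
\bibitem{HHT} K. Homma, D. Habs, and T. Tajima, Appl. Phys. B {\bf 106}, 229 (2012).
\bibitem{SAP} K. Homma {\it et al.} (SAPPHIRES Collaboration), arXiv:2105.01224.
\bibitem{ELI} Y. Nakamiya {\it et al.}, arXiv:2604.11676.
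\bibitem{DG} B. D\"obrich and H. Gies, JHEP {\bf 10}, 022 (2010).
\bibitem{Beyer} K. A. Beyer, G. Marocco, R. Bingham, and G. Gregori, arXiv:2109.14663.
\bibitem{ES} S. Evans and R. Sch\"utzhold, Phys. Rev. D {\bf 109}, L091901 (2024).
\bibitem{AKSS} N. Ahmadiniaz, C. Kohlf\"urst, R. Shaisultanov, and R. Sch\"utzhold, arXiv:2608.21361.
\bibitem{Yu} W. Yu, N. Papasimakis, N. I. Zheludev, and Y. Shen, arXiv:2604.05791.
\bibitem{Bassett} I. M. Bassett, Opt. Acta {\bf 33}, 279 (1986).
\bibitem{Gonoskov} I. Gonoskov, A. Aiello, S. Heugel, and G. Leuchs, Phys. Rev. A {\bf 86}, 053836 (2012).
\bibitem{VKSZ} M. Valialshchikov, F. Karbstein, D. Seipt, and M. Zepf, arXiv:2510.11764.
\bibitem{KM} S. Klainerman and M. Machedon, Commun. Pure Appl. Math. {\bf 46}, 1221 (1993).
\bibitem{Foschi} D. Foschi, J. Eur. Math. Soc. {\bf 9}, 739 (2007).
\bibitem{BR} N. Bez and K. M. Rogers, arXiv:1101.1447.
\bibitem{BJO} N. Bez, C. Jeavons, and T. Ozawa, arXiv:1506.04504.
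\bibitem{JW} M. Jacob and G. C. Wick, Ann. Phys. (N.Y.) {\bf 7}, 404 (1959); S. M. Berman and M. Jacob, Phys. Rev. {\bf 139}, B1023 (1965).
\bibitem{LPB} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. {\bf 81}, 5257 (1998).
\bibitem{HN} R. W. Hellwarth and P. Nouchi, Phys. Rev. E {\bf 54}, 889 (1996).
\bibitem{Zdagkas} A. Zdagkas {\it et al.}, Nature Photon. {\bf 16}, 523 (2022).
\bibitem{Jana} K. Jana {\it et al.}, Sci. Adv. {\bf 10}, eadl1803 (2024).
\bibitem{Robinson} I. Robinson, J. Math. Phys. {\bf 2}, 290 (1961).
\bibitem{KS} F. Karbstein and R. Shaisultanov, Phys. Rev. D {\bf 91}, 113002 (2015).
\bibitem{Banach} S. Banach, Studia Math. {\bf 7}, 36 (1938).
\end{thebibliography}
\end{document}
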